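\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ka}{\varkappa}
\newcommand{\ro}{\varrho}
\newcommand{\wt}{\widetilde}
\newcommand{\iv}{^{-1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Defect Numbers of Singular Integral Operators with Shift
beyond the Fractional Linear Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
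\maketitle

\begin{abstract}
The kernel and cokernel of a singular integral operator with a fractional
linear Carleman shift, such as the flip, are governed by a matrix
factorization problem. We extend this theory to other shifts.

If a group of shifts leaves a nonconstant rational function invariant, we
obtain a Fredholm criterion, bases of the kernel and cokernel, and an
inversion formula for arbitrary bounded measurable coefficients. Such groups
are dense among all finite groups of shifts, and for no other group can the
shifts be eliminated by a similarity. For every smooth Carleman shift, and
also for every smooth shift without periodic points and every parabolic
shift, we construct an explicit sequence of matrix functions. The defect
numbers of a Fredholm operator with H\"older coefficients are the largest
values which certain sums of characteristic pairs take near these functions.
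\end{abstract}

\section{Introduction}

Let $L^2$ be the Lebesgue space on the unit circle $\T$ with normalized arc
length, $P$ the Riesz projection onto the Hardy space $H^2$, and $Q=I-P$.
The operator of multiplication by a matrix function $A$ is denoted by
$M(A)$. We put $\wt A(t)=A(1/t)$ and $(Jf)(t)=t\iv f(1/t)$. An exponent
$0<\mu<1$ is fixed throughout, and $C^\mu$ is the corresponding H\"older
class.

By a \emph{shift} we mean a $C^2$-diffeomorphism $g$ of $\T$. It induces the
operator $U_gf=f\circ g$. A shift of finite order is called a \emph{Carleman
shift}. Given a group $G$ of shifts, we consider on $(L^2)^N$ the operator
\begin{equation}\label{K}
K=\cA P+\cB Q,\qquad
\cA=\sum_{g\in G}M(a_g)U_g,\qquad \cB=\sum_{g\in G}M(b_g)U_g,
\end{equation}
where the sums are finite and $a_g,b_g\in L^\infty(\T)^{N\times N}$.

Without shifts, the theory of such operators rests on Wiener--Hopf
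factorization. The operator $M(A)P+Q$ is Fredholm precisely when $A$ has a
generalized factorization $A=A_-\diag(t^{\ka_j})A_+$. Its \emph{defect
numbers}, the dimensions of its kernel and cokernel, are then
$\sum\max(-\ka_j,0)$ and $\sum\max(\ka_j,0)$; see \cite{LS}.

With shifts, Fredholm criteria and index formulas for continuous coefficients
are classical \cite{KL}. The defect numbers are much harder to find. This is
the subject of Litvinchuk's monograph \cite{L}, where general Carleman shifts
are treated for two-term problems and in the so-called degenerate and stable
cases. For unrestricted coefficients, the factorization theories known to us
all assume that the shift is a fractional linear Carleman shift
\cite{L,KLR}; see also \cite{DS}. For non-Carleman shifts there are estimates
of the dimension of the kernel for special operators \cite{KM}.

The basic orientation reversing case, that of the flip $J$, was settled by
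Ehrhardt \cite{E} for smooth matrix coefficients. He introduced the
antisymmetric factorization, in which characteristic pairs take the place of
partial indices. Bounded coefficients are treated in \cite{E2}. The
fractional linear shifts are special because a suitable weighted version of
$U_g$ commutes or anticommutes with $P-Q$. For other shifts this is true only
up to a compact operator, and compact operators change the defect numbers.

The aim of this paper is to get past this restriction. The starting point is
that the shifts need not commute with $P-Q$. It is enough that they commute
with a multiplication operator whose commutator with $P$ has finite rank.
Accordingly, we call $G$ \emph{rational} if there is a nonconstant rational
function $R$ with $R\circ g=R$ for all $g\in G$. We prove the following.

\begin{itemize}
\item[(a)] For rational groups and arbitrary bounded coefficients there is a
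complete factorization theory (Theorem~\ref{t:rat}).
\item[(b)] Every finite group of shifts is a limit of rational groups which
come from Blaschke products (Proposition~\ref{p:app}). For the latter, $K$
is unitarily equivalent to an explicit matrix singular integral operator with
flip (Theorem~\ref{t:bla}).
\item[(c)] For every finite group, and for a large class of non-Carleman
shifts, the defect numbers are given by the characteristic pairs of the
matrix functions near an explicit sequence $A_n$ (Theorem~\ref{t:gen}).
This class contains all $C^\infty$ shifts without periodic points and all
parabolic automorphisms of the disk.
\item[(d)] If the shifts can be eliminated by a similarity, even at the price
of enlarging the system, then $G$ is rational (Theorem~\ref{t:no}).
\end{itemize}

The formula in (c) holds for all sufficiently large $n$, and we give no
a priori bound for $n$. By (d), the sequence cannot be replaced by one
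reduction as in (b) that serves for all coefficients. Shifts with hyperbolic
periodic points are not covered.

Several of the tools are borrowed. The factorization in (a) is modelled on
the canonical systems of the vector Riemann problem \cite{M}, and its
construction follows that of the fundamental systems of Heinig and Rost
\cite{HR}. The groups of shifts which leave a Blaschke product invariant were
studied in \cite{CC}. The approximation of diffeomorphisms by roots of
Blaschke products is due to Ebenfelt, Khavinson and Shapiro \cite{EKS}. We
also use Clark's measures \cite{C} and Silbermann's algebras of operator
sequences \cite{BS}.

\section{First results about groups of shifts}

Let $B$ be a Blaschke product of degree $d\ge1$ with zeros $z_1,\dots,z_d$.
The derivative of $\arg B(e^{i\theta})$ is
\begin{equation}\label{Bprime}
|B'(e^{i\theta})|=\sum_{j=1}^d\frac{1-|z_j|^2}{|e^{i\theta}-z_j|^2}>0 .
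\end{equation}
Hence $B(t)=h(t)^d$ on $\T$ with a real analytic shift $h$. The shifts $g$
for which $B\circ g=B$ or $B\circ g=1/B$ form the dihedral group
\[
G(B)=\{\,t\mapsto h\iv(\omega\,h(t)^{\pm1})\;:\;\omega^d=1\,\}.
\]
The first alternative occurs if $g$ preserves the orientation, the second if
$g$ reverses it. The group $G(B)$ is rational, with $R=B+1/B$.

These shifts are in general not fractional linear. For instance, let
$B(z)=z^2(z-c)/(1-cz)$ with $0<c<1$. An automorphism of the disk which leaves
$B$ invariant fixes $0$ and $c$ and is therefore the identity. Thus the
shifts of order three in $G(B)$ are not fractional linear. Further rational
groups arise from real trigonometric polynomials with only two critical
points on $\T$, both nondegenerate. Here the shift interchanges the points at
which the polynomial has the same value.

An \emph{approximating sequence} for a group $G$ consists of finite Blaschke
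products $B_n$ and homomorphisms $G\to G(B_n)$, $g\mapsto g_n$, such that
\begin{itemize}
\item[(i)] $g_n\to g$ in $C^2$ for each $g\in G$;
\item[(ii)] $B_n\to0$ uniformly on compact subsets of the open disk.
\end{itemize}

We call $G$ \emph{admissible} in each of the following two cases:
\begin{itemize}
\item[(A1)] $G$ is finite;
\item[(A2)] $G$ is generated by a shift $\alpha$ which is a $C^2$-limit of
Carleman shifts, and the set of fixed points of each iterate $\alpha^j$,
$j\ne0$, has empty interior.
\end{itemize}
A parabolic automorphism of the disk is as in (A2), being a limit of elliptic
automorphisms of finite order. So is every $C^\infty$ shift without periodic
points. Indeed, by a theorem of Yoccoz \cite{Y}, a
$C^\infty$-diffeomorphism of $\T$ with irrational rotation number is a
$C^\infty$-limit of diffeomorphisms which are smoothly conjugate to a
rotation, and the angles of these rotations can be approximated by rational
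multiples of $\pi$.

\begin{proposition}\label{p:app}
Every admissible group has an approximating sequence.
\end{proposition}

\begin{proof}
Let $G$ be finite and put $\rho=|G|\iv\sum_{g}|g'|$. This is a positive
$C^1$ function with mean one, and $(\rho\circ g)|g'|=\rho$ for $g\in G$. Let
$t_0$ be a fixed point of an orientation reversing element of $G$, or any
point if there is no such element. Let $h$ be the orientation preserving
shift with $|h'|=\rho$ and $h(t_0)=1$. The group $hGh\iv$ preserves arc
length, and it contains $t\mapsto1/t$ unless it consists of rotations. Hence
its elements have the form $t\mapsto\omega t^{\pm1}$ with $\omega^{|G|}=1$.

Put $d=n|G|$ and $r=1-d^{-1/4}$. Let $B_n$ be the Blaschke product with
$B_n(t_0)=1$ and with the zeros
\[
z_j=r\,h\iv(e^{2\pi ij/d}),\qquad j=1,\dots,d .
\]
By (\ref{Bprime}), $|B_n'|/d$ is a Riemann sum for the Poisson integral
$P_r*\rho$, taken in the variable $\arg h$. The Poisson kernel $P_r$ and its
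derivative have total variation $O((1-r)^{-2})$. Therefore
\[
\big\|\,|B_n'|/d-P_r*\rho\,\big\|_{C^1}=O\big(d\iv(1-r)^{-2}\big)=O(d^{-1/2}),
\]
and it follows that $|B_n'|/d\to\rho$ in $C^1$.

Write $B_n(t)=h_n(t)^d$ with $h_n(t_0)=1$. Then $h_n\to h$ in $C^2$. The
shifts
\[
g_n=h_n\iv\circ(h\circ g\circ h\iv)\circ h_n
\]
belong to $G(B_n)$ and satisfy (i). Condition (ii) holds because
$\sum(1-|z_j|)=d^{3/4}\to\infty$.

In case (A2), choose Carleman shifts $\beta_n\to\alpha$ and apply the first
part to the group generated by $\beta_n$. We obtain a Blaschke product $B_n$
with $|B_n(z)|<1/n$ for $|z|\le1-1/n$, and a shift $\alpha_n\in G(B_n)$ at
$C^2$-distance less than $1/n$ from $\beta_n$. Since $G$ is infinite cyclic,
$\alpha^j\mapsto\alpha_n^j$ is a homomorphism, and (i) and (ii) hold.
\end{proof}

\begin{lemma}\label{l:comp}
Let $g_n$ and $g$ be shifts with $g_n\to g$ in $C^2$. Put $P_g=P$ if $g$
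preserves the orientation and $P_g=Q$ otherwise. Then
$U_{g_n}PU_{g_n}\iv-P_g$ converges in norm to a compact operator.
\end{lemma}

\begin{proof}
Let $g$ preserve the orientation. A change of variables gives
\[
(U_gPU_g\iv-P)f(t)=\frac1{2\pi i}\int_\T
\Big(\frac{g'(s)}{g(s)-g(t)}-\frac1{s-t}\Big)f(s)\,ds .
\]
By Taylor's formula the corresponding kernels for $g_n$ are uniformly
bounded. They converge off the diagonal, and so the operators converge in the
Hilbert--Schmidt norm.

If $g$ reverses the orientation, write $U_{g_n}=U_{1/g_n}U_\iota$ with
$\iota(t)=1/t$. The operator $U_\iota PU_\iota-Q$ has rank one, and the
operators $U_{1/g_n}^{\pm1}$ converge strongly together with their adjoints.
The assertion now follows from the first case.
\end{proof}

\section{Two kinds of factorization}

\subsection{The antisymmetric factorization}

For a bounded matrix function $A=\left(\begin{smallmatrix}a&b\\c&d
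\end{smallmatrix}\right)$ with square blocks of equal size, let
\begin{equation}\label{Psi}
\Psi(A)=(I,\;J)\,M(A)\begin{pmatrix}P\\PJ\end{pmatrix}
=M(a)P+M(b)JQ+M(\wt c)JP+M(\wt d)Q .
\end{equation}
Note that $\|\Psi(A)\|\le\sqrt2\,\|A\|_\infty$, whatever the size of $A$.
Put $W=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. We need
the following result \cite[Theorems 3.2, 3.3, 5.4(b) and Proposition 5.2]{E}.

\begin{theorem}[Ehrhardt]\label{t:E}
Let $A\in C^\mu$. Then $\Psi(A)$ is Fredholm if and only if $\det A$ has no
zeros. In this case
\[
\wt A\iv WA=\wt A_+\iv\diag(\ro_jt^{\ka_j})A_+ ,\qquad
A_+^{\pm1}\in C^\mu\cap H^\infty,
\]
with characteristic pairs $(\ro_j,\ka_j)\in\{-1,1\}\times\Z$ which are unique
up to order. Put $k_j=\ka_j/2$ for even $\ka_j$ and $k_j=(\ka_j+\ro_j)/2$ for
odd $\ka_j$, and let
\begin{equation}\label{nu}
\nu_-(A)=\sum_j\max(-k_j,0),\qquad \nu_+(A)=\sum_j\max(k_j,0).
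\end{equation}
Then $\dim\ker\Psi(A)=\nu_-(A)$ and $\dim\ker\Psi(A)^*=\nu_+(A)$.
\end{theorem}

\subsection{Factorization with respect to a rational function}\label{s:R}

Let $G$ be rational, let $R$ be an invariant function of degree $d$, and put
$r=dN$. After replacing $R$ by $1/(R-c)$ with a generic constant $c$, we may
assume that the poles $p_1,\dots,p_d$ of $R$ are simple and lie in
$\C\setminus\T$. Put
\[
\pi_+(z)=\prod_{|p_i|<1}(z-p_i),\qquad \pi_-(z)=\prod_{|p_i|>1}(1-p_i/z),
\]
and, for $k\in\Z$,
\[
E_k=\pi_+^{-k}P(L^2)^N\times\pi_-^{-k}Q(L^2)^N\;\subset\;(L^2)^N\times(L^2)^N .
\]
We regard $\Phi=(\varphi^+,\varphi^-)\in E_k$ as a meromorphic function on
$\C\setminus\T$. It vanishes at infinity and is $O(|R|^k)$ at the points
$p_i$. Clearly $E_k\subset E_{k+1}$ and $RE_k\subset E_{k+1}$. The map
\[
\ell_k:E_k\to\C^r,\qquad
\ell_k\Phi=\Big(\lim_{z\to p_i}R(z)^{-k}\Phi(z)\Big)_{i=1}^d,
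\]
is onto, has kernel $E_{k-1}$, and satisfies $\ell_{k+1}(R\Phi)=\ell_k\Phi$.

We use the bilinear forms
\[
(f,\eta)=\frac1{2\pi i}\int_\T\eta(t)^Tf(t)\,dt,\qquad
[\Phi,\Xi]=(\varphi^+,\xi^+)-(\varphi^-,\xi^-).
\]
The annihilator of $E_k$ with respect to the second form is $E_{-k}$. Let
$\cA'$ and $\cB'$ be the transposes of $\cA$ and $\cB$ with respect to the
first form, and put
\[
L\Phi=\cA\varphi^++\cB\varphi^-,\qquad L'\eta=(\cA'\eta,-\cB'\eta).
\]
Then $(L\Phi,\eta)=[\Phi,L'\eta]$. We identify $E_0$ with $(L^2)^N$, so that
$K$ is the restriction of $L$ to $E_0$. The invariance of $R$ enters only
through the fact that \emph{$L$ and $L'$ commute with multiplication by $R$}.

Call $w\in\C$ \emph{regular} if it is not in $R(\T)\cup\{R(\infty)\}$ and is
not a critical value of $R$. For regular $w$ let
\[
\tau(\Phi,\Xi)(w)=\sum_{R(z)=w}\frac{\Xi(z)^T\Phi(z)}{R'(z)} .
\]

\begin{lemma}\label{l:res}
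Let $\Phi\in E_k$ and $\Xi\in E_l$.
\begin{itemize}
\item[(a)] There is a polynomial $c$ of degree at most $k+l-2$, which is zero
if $k+l<2$ and depends continuously on $\Phi$, such that for all regular $w$
\[
\tau(\Phi,\Xi)(w)=[(R-w)\iv\Phi,\Xi]+c(w).
\]
\item[(b)] As $w\to\infty$, the function $w^{2-k-l}\tau(\Phi,\Xi)(w)$ tends
to $\beta(\ell_k\Phi,\ell_l\Xi)$, where $\beta$ is a fixed nondegenerate
bilinear form on $\C^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Apart from finitely many poles, the function $\Xi^T\Phi/(R-w)$ is of class
$H^1$ on either side of $\T$, and it is $O(z^{-2})$ at infinity. Hence the
bracket in (a) is the sum of all its residues in $\C\setminus\T$. The points
with $R(z)=w$ contribute $\tau(\Phi,\Xi)(w)$. Near $p_i$ we expand
$(R-w)\iv=\sum_{s\ge0}w^sR^{-s-1}$, and only the terms with $s\le k+l-2$ can
have a residue. This proves (a).

For (b), note that the $d$ solutions of $R(z)=w$ tend to $p_1,\dots,p_d$, and
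that $R^2/R'$ has a finite nonzero limit at each $p_i$.
\end{proof}

A \emph{factorization of $K$ with respect to $R$} consists of integers
$\ka_1,\dots,\ka_r$, called the partial indices, of elements
$\Phi_j\in E_{1+\ka_j}$, and of functions $\eta_j\in(L^2)^N$ such that
\begin{equation}\label{fact}
L\Phi_j=0,\qquad \Xi_j:=L'\eta_j\in E_{1-\ka_j},\qquad
\tau(\Phi_j,\Xi_i)=\delta_{ij}\qquad(1\le i,j\le r).
\end{equation}

To see the meaning of these conditions, let $\zeta_1,\dots,\zeta_d$ be the
solutions of $R(z)=w$, and form the $r\times r$ matrices
$X(w)=(\Phi_j(\zeta_i))$ and $Y(w)=(\Xi_j(\zeta_i)/R'(\zeta_i))$. The
equation $L\Phi=0$ couples only points with the same value of $R$. Thus the
columns of $X$ solve a Riemann problem \emph{without shift} on the curve
$R(\T)$. The last condition in (\ref{fact}) says that $Y^T=X\iv$.

For $K=M(A)P+Q$ and $R=1/z$, a Wiener--Hopf factorization of $A$ gives a
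factorization in our sense. With the unit vectors $\varepsilon_j$, one takes
\[
\Phi_j=(z^{-1-\ka_j}A_+\iv\varepsilon_j,\,-z\iv A_-\varepsilon_j),\qquad
\eta_j=-z\iv(A_-\iv)^T\varepsilon_j .
\]

Since $XY^T=I$, we have for all $\Phi,\Xi\in\bigcup_kE_k$
\begin{equation}\label{expand}
\Phi(z)=\sum_j\tau(\Phi,\Xi_j)(R(z))\,\Phi_j(z),\qquad
\Xi(z)=\sum_j\tau(\Phi_j,\Xi)(R(z))\,\Xi_j(z)
\end{equation}
on the dense set of points $z$ for which $R(z)$ is regular. For these $z$ and
for $f\in(L^2)^N$ we define
\begin{equation}\label{C}
(\cC f)(z)=\sum_{j=1}^r\Phi_j(z)\,\frac1{2\pi i}\int_\T
\frac{\eta_j(t)^Tf(t)}{R(t)-R(z)}\,dt .
\end{equation}

\begin{proposition}\label{p:ker}
Assume that $K$ has a factorization (\ref{fact}).
\begin{itemize}
\item[(a)] The functions $R^s\Phi_j$ with $0\le s<k-\ka_j$ form a basis of
$E_k\cap\ker L$. In particular, the partial indices are unique up to order.
\item[(b)] We have $\cC K=I-\Pi$, where $\Pi$ is a bounded projection onto
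$\ker K$. In particular, $\cC$ maps $\im K$ into $E_0$.
\item[(c)] If $L'$ is injective, then the functions $R^s\eta_j$ with
$0\le s<\ka_j$ form a basis of the annihilator of $\im K$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) These functions lie in $E_k\cap\ker L$, and they are linearly independent
because $X(w)$ is invertible. Let $\Phi\in E_k\cap\ker L$. Then
\[
[(R-w)\iv\Phi,\Xi_j]=((R-w)\iv L\Phi,\eta_j)=0 .
\]
By Lemma~\ref{l:res}(a), $\tau(\Phi,\Xi_j)$ is a polynomial of degree less
than $k-\ka_j$. Now use (\ref{expand}). The dimensions
$\sum_j\max(k-\ka_j,0)$, $k\in\Z$, determine the $\ka_j$.

(b) Let $\Phi\in E_0$ and $f=K\Phi$. With $w=R(z)$, the factor of $\Phi_j(z)$
in (\ref{C}) is
\[
[(R-w)\iv\Phi,\Xi_j]=\tau(\Phi,\Xi_j)(w)-c_j(w),
\]
where $c_j$ has degree less than $-\ka_j$ and depends continuously on $\Phi$.
By (\ref{expand}), $\cC K\Phi=\Phi-\Pi\Phi$ with
$\Pi\Phi=\sum c_j(R)\Phi_j\in\ker K$. If $K\Phi=0$, this gives
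$\Pi\Phi=\Phi$.

(c) The annihilator consists of all $\eta$ with $L'\eta\in E_0$. It contains
the listed functions, and they are independent because $Y(w)$ is invertible.
If $L'\eta\in E_0$, then, as in (a), $c_j=\tau(\Phi_j,L'\eta)$ is a
polynomial of degree less than $\ka_j$. By (\ref{expand}),
$L'\eta=L'\sum c_j(R)\eta_j$, and hence $\eta=\sum c_j(R)\eta_j$.
\end{proof}

\section{Operators with a rational group of shifts}

We keep the notation of Section~\ref{s:R}. The coefficients of $K$ are only
assumed to be bounded and measurable.

\begin{theorem}\label{t:rat}
Let $G$ be rational. The operator (\ref{K}) is Fredholm if and only if
\begin{itemize}
\item[(i)] $\im\cA+\im\cB$ is dense in $(L^2)^N$;
\item[(ii)] $K$ has a factorization with respect to $R$;
\item[(iii)] the operator (\ref{C}) is bounded on $\im K$ in the $L^2$-norm.
\end{itemize}
In this case
\[
\dim\ker K=\sum_{j=1}^r\max(-\ka_j,0),\qquad
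\dim\ker K^*=\sum_{j=1}^r\max(\ka_j,0).
\]
The equation $K\Phi=f$ is solvable if and only if $(f,R^s\eta_j)=0$ whenever
$0\le s<\ka_j$, and then $\Phi=\cC f$ is a solution. In particular, a
Fredholm operator $K$ is invertible if and only if all partial indices
vanish, and then $K\iv=\cC$.
\end{theorem}

\begin{proof}
Condition (i) means that $L'$ is injective. Assume (i) and (ii). By
Proposition~\ref{p:ker}, the kernel of $K$ and the annihilator of its image
have the stated dimensions. By part (b) of that proposition and the open
mapping theorem, $\im K$ is closed if and only if (iii) holds. It therefore
remains to derive (i) and (ii) from the Fredholmness of $K$.

Put
\[
\cM_k=E_k\cap\ker L,\qquad \cN_k=\{\eta:L'\eta\in E_k\}.
\]
Since $\dim E_k/E_{k-1}=r$, the restriction of $L$ to $E_k$ is Fredholm with
index $\ind K+kr$. The annihilator of its image is $\cN_{-k}$. Thus all these
spaces are finite dimensional, and
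\begin{equation}\label{RR}
\dim\cM_k-\dim\cN_{-k}=\ind K+kr .
\end{equation}
Both sequences increase with $k$, and $R\cM_k\subset\cM_{k+1}$,
$R\cN_k\subset\cN_{k+1}$. Hence $\bigcap\cM_k$ and $\bigcap\cN_k$ are finite
dimensional and invariant under multiplication by $R$. As this multiplication
has no eigenvectors, both intersections are trivial. Therefore
\begin{equation}\label{van}
\cM_k=\{0\},\qquad \cN_k=\{0\}\qquad\text{for all sufficiently negative }k.
\end{equation}
In particular $L'$ is injective, which is (i).

The subspaces $\ell_k(\cM_k)$ and $\ell_k(L'\cN_k)$ of $\C^r$ increase with
$k$, because $\ell_{k+1}R=\ell_k$. Their dimensions are
\[
m_k=\dim\cM_k-\dim\cM_{k-1},\qquad n_k=\dim\cN_k-\dim\cN_{k-1},
\]
and (\ref{RR}) gives $m_k+n_{1-k}=r$. Together with (\ref{van}) this shows
that both chains run from $\{0\}$ to $\C^r$.

Define $\ka_1,\dots,\ka_r$ by $m_k=\#\{j:1+\ka_j\le k\}$. Then
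\[
n_k=r-m_{1-k}=\#\{j:1-\ka_j\le k\}.
\]
Choosing bases of $\C^r$ adapted to the two chains, we find
$\Phi_j\in\cM_{1+\ka_j}$ and $\eta_j^0\in\cN_{1-\ka_j}$ such that both
$\{\ell_{1+\ka_j}\Phi_j\}$ and $\{\ell_{1-\ka_j}L'\eta_j^0\}$ are bases of
$\C^r$.

Consider the matrix $T(w)$ with the entries
$T_{ij}=\tau(\Phi_j,L'\eta_i^0)$. By Lemma~\ref{l:res}(a) and $L\Phi_j=0$,
these entries are polynomials. By Lemma~\ref{l:res}(b), the matrix
\[
\diag(w^{\ka_i})\,T(w)\,\diag(w^{-\ka_j})
\]
has an invertible limit as $w\to\infty$. Hence $\det T$ is a nonzero
constant, and $(T\iv)_{ij}$ is a polynomial of degree at most $\ka_j-\ka_i$.
The functions
\[
\eta_i=\sum_j(T\iv)_{ij}(R)\,\eta_j^0
\]
therefore belong to $\cN_{1-\ka_i}$, and they satisfy
$\tau(\Phi_j,L'\eta_i)=\delta_{ij}$. This proves (ii).
\end{proof}

The group generated by $t\mapsto1/t$ has the invariant function $t+1/t$.
Theorem~\ref{t:rat} thus applies, with $r=2N$, to all singular integral
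operators with flip. For this group, a Fredholm criterion in terms of a
different kind of factorization is given in \cite{E2}.

\section{Groups which come from a Blaschke product}\label{s:B}

For subgroups of $G(B)$ the factorization problem can be put into a standard
form on the unit circle. Let $B$ have the zeros $z_1,\dots,z_d$. The
functions
\[
e_j(z)=\frac{\sqrt{1-|z_j|^2}}{1-\bar z_jz}\prod_{i<j}\frac{z-z_i}{1-\bar z_iz},
\qquad j=1,\dots,d,
\]
form an orthonormal basis of $H_B=H^2\ominus BH^2$. Let
$e=(e_1I_N,\dots,e_dI_N)$. We have $L^2=\bigoplus_{k\in\Z}B^kH_B$, and $H^2$
is the sum over $k\ge0$. Hence
\[
V:(L^2)^{dN}\to(L^2)^N,\qquad (Vf)(t)=e(t)f(B(t)),
\]
is unitary and $VP=PV$. For $w\in\T$ let
$\sigma_w=\sum_{B(t)=w}|B'(t)|\iv\delta_t$ be the Clark measure of $B$. The
following facts go back to \cite{C}.

\begin{lemma}\label{l:clark}
We have $(V^*F)(w)=\int e^*F\,d\sigma_w$. For continuous $F$, $w\in\T$ and
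$|z|<1$,
\begin{equation}\label{clark}
|(V^*F)(w)|^2=\int|F|^2\,d\sigma_w,\qquad
\int\frac{1-|z|^2}{|t-z|^2}\,d\sigma_w(t)=\frac{1-|B(z)|^2}{|w-B(z)|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $V^*$ is the substitution $w=B(t)$. From $V^*V=I$ and
continuity we get $\int e^*e\,d\sigma_w=I$ for every $w$. Thus
$e_1,\dots,e_d$ is also an orthonormal basis of the $d$-dimensional space
$L^2(\sigma_w)$, and the first identity is Parseval's. The second identity
says that the reproducing kernel $(1-\overline{B(z)}B(t))/(1-\bar zt)$ of
$H_B$ has the same norm in $L^2(\sigma_w)$ as in $L^2$.
\end{proof}

Let $G_+$ and $G_-$ be the sets of orientation preserving and orientation
reversing elements of $G\subset G(B)$. For a family $a=(a_g)$ of
coefficients, define the $dN\times dN$ matrix functions
\begin{align*}
a^+(w)&=\sum_{g\in G_+}\ \sum_{B(t)=w}\frac{e(t)^*a_g(t)\,e(g(t))}{|B'(t)|},\\
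a^-(w)&=w\sum_{g\in G_-}\ \sum_{B(t)=w}\frac{e(t)^*a_g(t)\,e(g(t))}{|B'(t)|}.
\end{align*}
Define $b^\pm$ in the same way, and put
\begin{equation}\label{symbol}
A=\begin{pmatrix}a^+&b^-\\[2pt] \wt{a^-}&\wt{b^+}\end{pmatrix}.
\end{equation}

\begin{theorem}\label{t:bla}
Let $G\subset G(B)$. Then $V^*KV=\Psi(A)$. If the coefficients belong to
$C^\mu$, then so does $A$. In this case $K$ is Fredholm if and only if
$\det A$ has no zeros, and then
\[
\dim\ker K=\nu_-(A),\qquad \dim\ker K^*=\nu_+(A).
\]
\end{theorem}

\begin{proof}
For $g\in G_\pm$ we have $(U_gVf)(t)=e(g(t))f(B(t)^{\pm1})$. By
Lemma~\ref{l:clark},
\[
(V^*M(a_g)U_gVf)(w)=\Big(\int e^*a_g\,(e\circ g)\,d\sigma_w\Big)f(w^{\pm1}).
\]
Since $f(1/w)=w\,(Jf)(w)$, it follows that
\[
V^*KV=\big(M(a^+)+M(a^-)J\big)P+\big(M(b^+)+M(b^-)J\big)Q=\Psi(A).
\]
The local inverses of $B$ on $\T$ are analytic, so that $A$ inherits the
H\"older continuity of the coefficients. The rest is Theorem~\ref{t:E}.
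\end{proof}

If all shifts preserve the orientation, then $V^*KV=M(a^+)P+M(b^+)Q$. The
defect numbers are then given by the ordinary partial indices of
$(b^+)\iv a^+$.

\section{General Carleman shifts and non-Carleman shifts}

Let $G$ be admissible, and fix an approximating sequence. Let $K$ be given by
(\ref{K}) with coefficients in $C^\mu$, and put
\[
K_n=\sum_{g\in G}\big(M(a_g)U_{g_n}P+M(b_g)U_{g_n}Q\big).
\]
The shifts occurring in $K_n$ lie in $G(B_n)$. Let $V_n$ and $A_n$ be the
unitary operator and the matrix function (\ref{symbol}) which
Section~\ref{s:B} associates with $K_n$. Thus $V_n^*K_nV_n=\Psi(A_n)$.

The operators $K_n$ and $K_n^*$ converge strongly to $K$ and $K^*$, but in
general not in norm. The next lemma makes up for this. Its proof uses the
following theorem \cite{AS}. Let a discrete amenable group $G$ act on a
compact Hausdorff space $\Omega$ in such a way that the fixed point set of
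each element other than the identity has empty interior. Then a
$*$-homomorphism of the crossed product $C(\Omega)\rtimes G$ is injective as
soon as it is injective on $C(\Omega)$.

\begin{lemma}\label{l:stab}
Let $K$ be Fredholm. There are $c>0$ and $n_1$ such that, for $n\ge n_1$,
every operator $T$ with $\|T-K_n\|<c$ is Fredholm and satisfies
\[
\ind T=\ind K,\qquad \dim\ker T\le\dim\ker K .
\]
Moreover, $\|K_nx\|\ge c\|x\|$ for $x\perp\ker K$ and $n\ge n_1$.
\end{lemma}

\begin{proof}
Let $\cF$ be the C*-algebra of all sequences of operators on $L^2$ which
converge strongly together with their adjoints. The sequences which converge
in norm to a compact operator form a closed ideal $\cJ$. Let $G$ act on
$\Omega=\T\times\{1,-1\}$ by $g(t,\epsilon)=(g(t),\pm\epsilon)$, the sign
being the orientation of $g$. The group $G$ is finite or cyclic, hence
amenable. The condition on the fixed points holds by assumption in case (A2).
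It holds in case (A1) because $G$ is then conjugate to a group of rotations
and reflections.

Identify $C(\Omega)$ with the set of pairs $(a,b)$ of continuous functions on
$\T$. The constant sequences $M(a)P+M(b)Q$ define a $*$-homomorphism
$C(\Omega)\to\cF/\cJ$. The operators $W_n(g)=M(|g_n'|^{1/2})U_{g_n}$ are
unitary, and $g\mapsto W_n(g)^*$ is a representation of $G$. By
Lemma~\ref{l:comp} we have, modulo $\cJ$,
\[
W_n(g)M(a)W_n(g)^*\equiv M(a\circ g),\qquad W_n(g)PW_n(g)^*\equiv P_g .
\]
We therefore obtain a unital $*$-homomorphism
$\pi:C(\Omega)\rtimes G\to\cF/\cJ$.

Passing to the strong limit, we get from $\pi$ a $*$-homomorphism $\pi_0$
into the Calkin algebra. Since $M(a)P+M(b)Q$ is compact only for $a=b=0$, the
quoted theorem shows that $\pi_0$ is injective. The coset of $(K_n)$ is the
image under $\pi$ of an $N\times N$ matrix over the crossed product, and
$\pi_0$ maps this matrix to the coset of $K$. As $K$ is Fredholm, the matrix
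is invertible. Hence $(K_n)$ is invertible modulo $\cJ$. In particular, there
are uniformly bounded operators $T_n$ and a compact operator $C$ with
$\|T_nK_n-I-C\|\to0$.

Suppose that $K_nx_n\to0$ along a subsequence, with unit vectors
$x_n\perp\ker K$. Then $x_n+Cx_n\to0$. Hence a further subsequence converges
in norm to a unit vector $x\perp\ker K$ with $Kx=0$, which is absurd. The
same argument applies to the adjoints. Thus there is $c>0$ such that, for
large $n$,
\[
\|K_nx\|\ge c\|x\|\quad(x\perp\ker K),\qquad
\|K_n^*y\|\ge c\|y\|\quad(y\perp\ker K^*).
\]
It follows that every $T$ with $\|T-K_n\|<c$ is Fredholm, with defect numbers
not exceeding those of $K$. The index is constant on this ball.

Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto $\ker K$ and
$\ker K^*$. Then $K_n\Pi_1\to0$ and $\Pi_2K_n\to0$ in norm. For large $n$ the
ball therefore contains $(I-\Pi_2)K_n(I-\Pi_1)$. The defect numbers of this
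operator are at least those of $K$, and hence equal to them. So the index on
the ball is $\ind K$.
\end{proof}

\begin{theorem}\label{t:gen}
Let $G$ be admissible, and let $K$ be a Fredholm operator (\ref{K}) with
coefficients in $C^\mu$. There is $\delta_0>0$ such that for each
$\delta\in(0,\delta_0]$ and all sufficiently large $n$ the following holds.
Every matrix function in the set
\[
\mathcal U_n(\delta)=\{A\in C^\mu:\|A-A_n\|_\infty\le\delta\}
\]
is invertible, and
\begin{equation}\label{main}
\dim\ker K=\max_{A\in\mathcal U_n(\delta)}\nu_-(A),\qquad
\dim\ker K^*=\max_{A\in\mathcal U_n(\delta)}\nu_+(A).
\end{equation}
\end{theorem}

\begin{proof}
Take $\delta_0=c/2$ with $c$ from Lemma~\ref{l:stab}, and put $k=\dim\ker K$.
For $A\in\mathcal U_n(\delta)$ we have
\[
\|V_n\Psi(A)V_n^*-K_n\|\le\sqrt2\,\delta<c .
\]
By Lemma~\ref{l:stab} and Theorem~\ref{t:E}, for $n\ge n_1$ the function $A$
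is invertible, $\nu_-(A)\le k$, and $\nu_-(A)-\nu_+(A)=\ind K$. It remains to
find, for $k\ge1$ and large $n$, a function $A\in\mathcal U_n(\delta)$ with
$\dim\ker\Psi(A)\ge k$.

Put $\varepsilon=\delta/(2k)$. By approximating an orthonormal basis of
$\ker K$, we find orthonormal trigonometric polynomials $q_1,\dots,q_k$ with
$\|Kq_i\|<\varepsilon$. Let
\[
q_{i,n}=q_i-B_nP(\overline{B_n}q_i)-\overline{B_n}\,Q(B_nq_i).
\]
This is the orthogonal projection of $q_i$ onto
$(H_{B_n}\oplus\overline{B_n}H_{B_n})^N$. Consequently,
\[
f_{i,n}(w):=(V_n^*q_{i,n})(w)=u_{i,n}+w\iv v_{i,n}
\]
with constant vectors $u_{i,n}$ and $v_{i,n}$.

The functions $P(\overline{B_n}q_i)$ and $Q(B_nq_i)$ are trigonometric
polynomials of bounded degree. They tend to zero because each Taylor
coefficient of $B_n$ does. Hence $Pq_{i,n}\to Pq_i$ and $Qq_{i,n}\to Qq_i$
uniformly on $\T$, and thus
\[
K_nq_{i,n}\to Kq_i\qquad\text{uniformly on }\T.
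\]

Let $\sigma_w^{(n)}$ be the Clark measures of $B_n$. By the second identity
in (\ref{clark}), their Poisson integrals tend to one at each point of the
disk, uniformly in $w$. The Poisson kernels span a dense subspace of $C(\T)$.
Therefore, for each continuous $F$, the integral $\int F\,d\sigma_w^{(n)}$
tends to the mean of $F$, uniformly in $w$.

Now put $y_{i,n}=\Psi(A_n)f_{i,n}=V_n^*K_nq_{i,n}$. These functions belong to
$C^\mu$. Since $Kq_i$ is continuous, the first identity in (\ref{clark})
gives
\[
|y_{i,n}(w)|^2=\int|K_nq_{i,n}|^2\,d\sigma_w^{(n)}\longrightarrow\|Kq_i\|^2
\qquad\text{uniformly in }w .
\]
Hence $\|y_{i,n}\|_\infty<\varepsilon$ for large $n$. An error which was
small in $L^2$ has thus become small in the supremum norm, and it can now be
absorbed into the matrix function.

Fix a large $n$ and drop it from the notation for the vectors. We have
\[
\begin{pmatrix}P\\PJ\end{pmatrix}f_i=\begin{pmatrix}u_i\\v_i\end{pmatrix}=:\xi_i .
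\]
The Gram matrix of the constant vectors $\xi_i$ is that of the $q_{i,n}$, and
so it is close to the identity. Hence there are vectors $\xi_i'$ with
$|\xi_i'|\le2$ and $(\xi_i')^*\xi_j=\delta_{ij}$. Put
\[
A(w)=A_n(w)-\sum_{i=1}^k\begin{pmatrix}y_i(w)\\0\end{pmatrix}(\xi_i')^* .
\]
Then $A\in C^\mu$ and $\|A-A_n\|_\infty\le2k\varepsilon=\delta$. By
(\ref{Psi}),
\[
\Psi(A)f_j=\Psi(A_n)f_j-y_j=0,\qquad j=1,\dots,k .
\]
Since the $f_j$ are linearly independent, the proof is complete.
\end{proof}

\begin{corollary}
Let $G$ be admissible, and let the coefficients of $K$ belong to $C^\mu$.
Then $K$ is invertible if and only if the operators $\Psi(A_n)$ are
invertible for all large $n$ and their inverses are uniformly bounded. In
this case $V_n\Psi(A_n)\iv V_n^*\to K\iv$ strongly.
\end{corollary}

\begin{proof}
The necessity follows from Lemma~\ref{l:stab}. Conversely, uniform lower
bounds for $K_n$ and $K_n^*$ pass to the strong limits $K$ and $K^*$.
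Finally, $K_n\iv-K\iv=K_n\iv(K-K_n)K\iv\to0$ strongly.
\end{proof}

The inverses $\Psi(A_n)\iv$ are expressed in \cite[Theorem 5.4(b)]{E} through
the factors of the antisymmetric factorization of $\wt A_n\iv WA_n$.

\section{The necessity of an invariant rational function}

We finally show that an exact reduction such as Theorem~\ref{t:bla} is
possible only for rational groups. Let $Z=M(t+1/t)$ act on $(L^2)^l$, and let
$\cD$ be the set of bounded operators whose commutator with $Z$ has finite
rank. This is an inverse closed algebra. It contains $P$, $J$, all matrix
multiplication operators and all operators of finite rank. Hence it contains
every singular integral operator with flip.

In the following theorem the system may be enlarged by taking $m$ copies of
it, and it need only be realized as a direct summand.

\begin{theorem}\label{t:no}
Let $G$ be any group of shifts. Assume that there are integers $l,m\ge1$, a
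projection $\Pi\in\cD$, and an isomorphism $S$ of $(L^2)^m$ onto $\im\Pi$
such that $STS\iv\Pi\in\cD$ whenever $T$ is one of the operators $P$, $U_g$
with $g\in G$, or $M(a)$ with a scalar function $a\in C^\mu$. Then $G$ is
rational.
\end{theorem}

\begin{proof}
Put $Z_0=S\iv\Pi ZS$. For $T$ as in the statement and $Y=STS\iv\Pi$ we have
\[
S(Z_0T-TZ_0)=\Pi(ZY-YZ)S .
\]
Hence $Z_0T-TZ_0$ has finite rank.

The set of all $a\in C^\mu$ for which $Z_0M(a)-M(a)Z_0$ has rank at most $s$
is closed. By Baire's theorem it has an interior point for some $s$, and then
all these commutators have rank at most $2s$. Let $Z_1$ be a weak limit point
of $M(t^{-k})Z_0M(t^k)$ as $k\to\infty$. Bounds on the rank survive weak
limits, so that $Z_0-Z_1$ has rank at most $2s$. Moreover,
\[
M(t^{-k})\big(Z_0M(t)-M(t)Z_0\big)M(t^k)\to0\quad\text{weakly},
\]
because the middle factor is compact. Thus $Z_1$ commutes with $M(t)$, and
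therefore $Z_1=M(F)$ with $F\in L^\infty(\T)^{m\times m}$.

The commutator of $M(F)$ with $P$ has finite rank. By Kronecker's theorem on
Hankel operators, $F$ is rational. The operator
\[
M(F)U_g-U_gM(F)=M(F-F\circ g)U_g
\]
has finite rank too, which forces $F\circ g=F$ for all $g\in G$.

It remains to exclude that $F$ is constant. In that case let $p$ be its
characteristic polynomial. Then $p(Z_0)$ has finite rank. Since
$SZ_0-ZS=(\Pi Z-Z\Pi)S$ has finite rank, so has $p(Z)S$. This is impossible,
because $p(Z)S$ is injective. Hence some entry of $F$ is a nonconstant
invariant rational function.
\end{proof}

An element $g$ of a rational group satisfies $R(g(t))=R(t)$, so that its
graph lies on an algebraic curve. Theorem~\ref{t:no} therefore rules out an
exact reduction of this kind for every shift which is not algebraic.

\end{document}
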